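\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EEnd}{{\mathcal E}nd}
\DeclareMathOperator{\PSpl}{PSpl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
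\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Mukai's theorem on singular K3s]{A short proof of Mukai's theorem for singular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fantechi and Mir\'o-Roig showed that simple perfect sheaves on a possibly singular K3 surface have a smooth moduli space with a nondegenerate $2$-form. Under a smoothability hypothesis, they deduced from the case of smooth surfaces that the form is closed. We give a direct proof, which uses neither a smoothing nor the smooth case. We write the form in terms of the transition matrices of a resolution, and it is closed because of the binomial formula for $\tr (x+y)^3$. Their theorems on Lagrangian subspaces follow from the same expression, again with no smoothability hypothesis.
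\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Following Fantechi and Mir\'o-Roig \cite{FM}, we allow K3 surfaces to be singular. Thus a K3 surface is a complex projective surface $X$, connected, reduced and Gorenstein, such that $\omega_X\cong\cO_X$ and $H^1(\cO_X)=0$.

A coherent sheaf $F$ on $X$ is \emph{simple} if $\Hom(F,F)=\CC$, and \emph{perfect} if it has a finite resolution by vector bundles. Given $L\in\Pic(X)$ and integers $r\ge1$ and $c_2$, we write $\PSpl(r;L,c_2)$ for the moduli space of simple perfect sheaves of rank $r$, determinant $L$ and second Chern number $c_2$. Our purpose is to give an elementary proof of the following result.

\begin{theorem}\label{main}
For every K3 surface $X$ and all $r,L,c_2$ as above:
\begin{enumerate}
\item the algebraic space $\PSpl(r;L,c_2)$ is smooth, and its dimension is $2rc_2-(r-1)L^2-2r^2+2$ (Proposition \ref{smooth});
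\item the Serre duality pairings on the tangent spaces $\Ext^1(F,F)$ define a nowhere degenerate $2$-form $\alpha$ on it (Corollary \ref{form});
\item $\alpha$ is closed, so that $\PSpl(r;L,c_2)$ is symplectic (Theorem \ref{closed}).
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{FM}, where (3) is proved under the additional assumption that the pair $(X,L)$ is smoothable. For smooth $X$, parts (1) and (2) are due to Mukai \cite{Mu}. Part (3) for arbitrary sheaves on smooth $X$ is due to Huybrechts and Lehn \cite[Chapter 10]{HL}; see the introduction of \cite{KM} for the earlier cases, and \cite{In} for complexes. The proof in \cite{FM} builds a relative moduli space and a relative $2$-form over a smoothing, and then specializes from the smooth fibers. For ADE singularities, Papallo \cite{Pa} obtains the symplectic form from perverse sheaves on the minimal resolution.

Smoothability can be avoided by means of derived algebraic geometry. The shifted symplectic structures of \cite{PTVV} exist on moduli of perfect complexes over Gorenstein Calabi--Yau varieties \cite[Lemma 3.10]{HP}, and Lampetti and Morstabilini \cite{LM} study simple sheaves and syzygies from this point of view. So our contribution is the proof, and not the statement.

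The proof of (3) goes as follows. Resolve a family of sheaves by vector bundles, with transition matrices $g_{ij}$. Put $a_{ij}=g_{ij}^{-1}dg_{ij}$, where $d$ differentiates \emph{only along the parameter space}; for this reason the singularities of $X$ play no role. The form $2\alpha$ is the class of the \v Cech cocycle $\str(a_{ij}a_{jk})$, where $\str$ is the alternating sum of the traces on the terms of the resolution. Its derivative is a coboundary:
\begin{equation}\label{key}
d\,\str(a_{ij}a_{jk})=\tfrac13\str\big(a_{ij}^3+a_{jk}^3-a_{ik}^3\big).
\end{equation}

The closest earlier argument is that of \cite[Chapter 10]{HL}, from which we take the idea of reading the form off a cocycle attached to a resolution. There the form is a K\"unneth component of a Newton polynomial of the Atiyah class, and that polynomial is shown to be closed by the splitting principle. Here the one-line identity \eqref{key} replaces the theory of characteristic classes. The identity itself is classical. It is the Polyakov--Wiegmann formula \cite{PW}, which occurs in Weinstein's treatment of the symplectic form on character varieties \cite{We} and in the \v Cech description of $\ch_2$ in \cite{GMS}.

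For (1), the proof in \cite{FM} rests on the theorem that the obstructions to deforming a sheaf with fixed determinant are traceless. We use instead the $T^1$-lifting method of Ran and Kawamata \cite{Ra,Ka}, which needs no obstruction classes and is short enough to be given in full. Apart from basic commutative and homological algebra, the proof of Theorem \ref{main} quotes only the existence of the moduli space, and Serre duality and Riemann--Roch for vector bundles. These are stated in Section \ref{prelim}.

Finally, the cocycle above is visibly additive over the terms of the resolution. In Section \ref{lag} we deduce from this that the extension and syzygy constructions of \cite{FM1,FM2} preserve isotropic and Lagrangian subspaces. This recovers \cite[Theorems 1.2 and 1.3]{FM}, the second without its smoothability assumption.

\section{Notation and preliminaries}\label{prelim}

Schemes are of finite type over $\CC$, and points are closed. We fix a K3 surface $X$ and a trivialization of $\omega_X$, hence an isomorphism $\int\colon H^2(\cO_X)\to\CC$. Note that $\chi(\cO_X)=2$.

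\subsection{Families of perfect sheaves and their moduli}\label{moduli}

A \emph{family} over a scheme $S$ is a coherent sheaf $\cF$ on $X\times S$ which is flat over $S$. Base change is denoted by a subscript. A tangent vector $u\in T_sS$ is a morphism $\Spec\CC[\eps]\to S$, where $\eps^2=0$. Its \emph{Kodaira--Spencer class} $\kappa(u)\in\Ext^1(\cF_s,\cF_s)$ is the class of the extension
\begin{equation}\label{KS}
0\to\cF_s\xrightarrow{\ \eps\ }\cF_u\to\cF_s\to0 .
\end{equation}

\begin{lemma}\label{resolution}
A family $\cF$ of perfect sheaves over an affine scheme $S$ has a finite resolution $E$ by vector bundles on $X\times S$. Any such resolution remains a resolution after base change.
\end{lemma}

\begin{proof}
The last assertion holds because $\cF$ and the terms of $E$ are flat over $S$. Since $X\times S$ has an ample line bundle, there is an exact sequence
\[
0\to E^{-2}\to E^{-1}\to E^0\to\cF\to0
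\]
with $E^0$ and $E^{-1}$ vector bundles. All its terms are flat over $S$, so it is exact on each fiber. By the Auslander--Buchsbaum formula, the stalks of $\cF_s$ have projective dimension at most $2$. Thus $E^{-2}$ is flat over $S$ with locally free fibers, and is therefore locally free.
\end{proof}

By \cite[Theorem 7.4]{AK}, the \'etale sheafification of the functor of families of simple sheaves on $X$ is an algebraic space, locally of finite type. The space
\[
M:=\PSpl(r;L,c_2)
\]
is open in it. Indeed, a fiber $\cF_s$ is perfect exactly when the sheaf $E^{-2}_s$ constructed above is locally free, which is an open condition on $s$. On that locus the rank and $c_2$ are locally constant, and so is the determinant, because $H^1(\cO_X)=0$.

Each family over $S$ of sheaves belonging to $M$ induces a morphism $S\to M$, compatibly with base change. We call $(S,\cF)$ a \emph{chart} if $S$ is affine and this morphism is \'etale. The charts cover $M$. On a chart, $\kappa$ is the usual identification of $T_sS=T_{[\cF_s]}M$ with $\Ext^1(\cF_s,\cF_s)$.

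\subsection{Trace, duality and Riemann--Roch}

Let $E$ be a bounded complex of vector bundles on a scheme, and let $\EEnd^\bullet E$ be its complex of endomorphisms. The \emph{supertrace}
\[
\str\colon\EEnd^\bullet E\to\cO
\]
is the map of complexes which is $\sum_k(-1)^k\tr_{E^k}$ on $\EEnd^0E=\bigoplus_k\EEnd(E^k)$ and zero in the other degrees. The pairing $(f,g)\mapsto\str(fg)$ identifies $\EEnd^\bullet E$ with its dual.

Suppose that $E$ resolves a sheaf $F$ on $X$. Then the groups $\Ext^n(F,F)=\HH^n(\EEnd^\bullet E)$ are computed by the total \v Cech complex $\bigoplus_{p,q} C^p(\EEnd^qE)$ of an affine cover. The Yoneda product is the cup product, and $\str$ induces the trace $\tr\colon\Ext^2(F,F)\to H^2(\cO_X)$. The \emph{Serre duality pairing} is
\[
\mu\colon\Ext^i(F,F)\times\Ext^{2-i}(F,F)\to\CC,\qquad \mu(\xi,\eta)=\int\tr(\xi\circ\eta).
\]

\begin{lemma}\label{duality}
For a perfect sheaf $F$, the pairing $\mu$ is nondegenerate. If $[F]\in M$, then $\tr\colon\Ext^2(F,F)\to H^2(\cO_X)$ is bijective and
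\[
\dim\Ext^1(F,F)=2-\chi(F,F)=2rc_2-(r-1)L^2-2r^2+2 .
\]
\end{lemma}

\begin{proof}
For a vector bundle $V$ on $X$, Serre duality says that the pairing $H^i(V)\times H^{2-i}(V^*)\to H^2(\cO_X)$ is nondegenerate \cite[III.7.6, III.7.7]{Ha}. By the five lemma and induction on the length, the same holds for bounded complexes of vector bundles. Applied to the self-dual complex $\EEnd^\bullet E$, this is the first assertion. In particular $\Ext^i(F,F)=0$ for $i>2$. If $F$ is simple, it also follows that $\int\tr=\mu(\id,-)$ is bijective, whence $\dim\Ext^1(F,F)=2-\chi(F,F)$.

Riemann--Roch says that $\chi(V)=\deg(\ch(V)\cap\Td(X))$, for a class $\Td(X)\in A_*(X)_\QQ$ whose two-dimensional part is $[X]$ \cite[Theorem 18.3, Corollary 18.3.1]{Fu}. The class
\[
\ch(E^*)\ch(E)=r^2+\big((r-1)c_1(L)^2-2rc_2(F)\big)
\]
has no term of degree one. Hence $\chi(F,F)=r^2\chi(\cO_X)+(r-1)L^2-2rc_2$.
\end{proof}

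\section{The symplectic structure on $\PSpl(r;L,c_2)$}

We now prove the three parts of Theorem \ref{main}, in order.

\subsection{Smoothness of the moduli space}

\begin{proposition}\label{smooth}
The space $M$ is smooth of dimension $2rc_2-(r-1)L^2-2r^2+2$.
\end{proposition}

\begin{proof}
Let $(S,\cF)$ be a chart, $E$ a resolution of $\cF$, and $(R,\fm)$ the local ring of $S$ at a point $s$. Lemma \ref{duality} gives the dimension of $T_sS$, so it suffices to show that $R$ is regular.

\smallskip
\noindent\emph{Step 1: for $k\ge1$ and $B=R/\fm^k$, every $u\in T_sS$ lifts to a derivation $R\to B$.}
For an $R$-module $N$ of finite length, put $T^i(N)=\HH^i(\EEnd^\bullet E\otimes N)$. By flatness, short exact sequences of modules give long exact sequences of these groups. The supertrace gives maps $T^2(N)\to H^2(\cO_X)\otimes N$, natural in $N$, and bijective for $N=\CC$ by Lemma \ref{duality}. So for an exact sequence $0\to\CC\to N\to N'\to0$ the map $T^2(\CC)\to T^2(N)$ is injective, and $T^1(N)\to T^1(N')$ is onto. Composing such surjections, we find that
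\[
\Ext^1(\cF_B,\cF_B)=T^1(B)\longrightarrow T^1(\CC)=\Ext^1(\cF_s,\cF_s)
\]
is onto.

Lift $\kappa(u)$ to an extension $0\to\cF_B\to\cG\to\cF_B\to0$, and let $\eps$ act on $\cG$ as the composite $\cG\to\cF_B\to\cG$. Then $\cG$ is a family over $B[\eps]$ which restricts to $\cF_B$ over $B$ and to $\cF_u$ over $\CC[\eps]$. Since $S\to M$ is \'etale, the morphism $\Spec B[\eps]\to M$ lifts to a morphism to $S$ extending the inclusion of $\Spec B$. This is a derivation $R\to B$ which reduces to $u$ modulo $\fm$.

\smallskip
\noindent\emph{Step 2: $R$ is regular.}
Let $t_1,\dots,t_n\in\fm$ give a basis of $\fm/\fm^2$. We must show that the induced surjection $\CC[z_1,\dots,z_n]\to\gr_\fm R$ is injective. If it is not, let $P\ne0$ be a homogeneous element of the kernel of least degree $k$. Then $k\ge2$ and $P(t)\in\fm^{k+1}$. By Step 1 there are derivations $D_i\colon R\to R/\fm^k$ with $D_i(t_j)\equiv\delta_{ij}$ modulo $\fm$. They kill $\fm^{k+1}$, and $(\partial_jP)(t)\in\fm^{k-1}$, so in $R/\fm^k$ we have
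\[
0=D_i(P(t))=\sum_j(\partial_jP)(t)\,D_i(t_j)=(\partial_iP)(t).
\]
Thus each $\partial_iP$ is in the kernel, and is zero by the minimality of $k$. In characteristic zero this forces $P=0$, a contradiction.
\end{proof}

\subsection{The $2$-form of a family}

Let $\cF$ be a family of perfect sheaves, not necessarily simple, over a smooth affine scheme $S$, and let $E$ be a resolution of $\cF$. Write $\Omega^p=\Omega^p_{X\times S/X}$ for the pullback of $\Omega^p_S$ to $X\times S$, and $d\colon\Omega^p\to\Omega^{p+1}$ for the exterior derivative along $S$.

For a finite affine cover $\{V_l\}$ of $X$, the \v Cech complex of $\Omega^p$ on the cover $\{V_l\times S\}$ is $C^\bullet(\cO_X)\otimes_\CC\Gamma(S,\Omega_S^p)$, and $d$ acts on the second factor. Hence we have isomorphisms
\[
\int\colon H^2(X\times S,\Omega^p)=H^2(\cO_X)\otimes_\CC\Gamma(S,\Omega^p_S)\longrightarrow\Gamma(S,\Omega^p_S)
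\]
which commute with $d$, and with evaluation on tangent vectors at a point of $S$.

Now choose a finite affine cover $\{U_i\}$ of $X\times S$ on which all the $E^k$ are trivial. Let $e_i$ be a frame of $\bigoplus_kE^k$ over $U_i$, made of frames of the summands. Let $\nabla_i$ be the operator which applies $d$ to the coordinates of a section in the frame $e_i$, and put $a_{ij}=\nabla_i-\nabla_j$. If $g$ is the block diagonal matrix converting $e_j$-coordinates into $e_i$-coordinates, then
\begin{equation}\label{MC}
a_{ij}=g^{-1}\circ d\circ g-d=g^{-1}dg\qquad\text{in the frame }e_j .
\end{equation}
So $a_{ij}$ is a section of $\EEnd^0E\otimes\Omega^1$ over $U_i\cap U_j$, and by definition
\begin{equation}\label{cocycle}
a_{ik}=a_{ij}+a_{jk}.
\end{equation}
We multiply such sections by composing endomorphisms and wedging forms. The cup square of a cocycle is a cocycle, so we can make the following definition.

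\begin{definition}\label{def}
The \emph{$2$-form of the family} $\cF$ is
\[
\alpha_\cF:=\frac12\int\big[\str(a_{ij}a_{jk})\big]\in\Gamma(S,\Omega^2_S).
\]
\end{definition}

\begin{proposition}\label{pointwise}
For $u,v\in T_sS$ we have $\alpha_\cF(u,v)=\mu(\kappa(u),\kappa(v))$. In particular, $\alpha_\cF$ depends only on $\cF$.
\end{proposition}

\begin{proof}
The sequence of complexes $0\to E_s\xrightarrow{\eps}E_u\to E_s\to0$ resolves \eqref{KS}. On $U_i\cap(X\times\{s\})$ it has a degreewise splitting $\sigma_i\colon E_s\to E_u$, which extends the $e_i$-coordinates of a section constantly in $\eps$. The matrix $g$ of \eqref{MC} pulls back along $u$ to $g(s)+\eps\,dg(u)$, so
\[
\sigma_j-\sigma_i=\eps\,a_{ij}(u).
\]
The class $\kappa(u)$ is the image of the identity under the connecting homomorphism. It is therefore represented by the total differential of the cochain $(\sigma_i)$, divided by $\eps$. (A different sign convention for extension classes would not affect $\mu(\kappa(u),\kappa(v))$.) This cocycle has two components: $(a_{ij}(u))\in C^1(\EEnd^0E)$, and another in $C^0(\EEnd^1E)$.

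In the cup product of the cocycles for $u$ and $v$, every term involving a second component takes values in $\EEnd^1E$ or $\EEnd^2E$, where $\str$ vanishes. Hence
\begin{equation}\label{mu}
\mu(\kappa(u),\kappa(v))=\int\big[\str\big(a_{ij}(u)\,a_{jk}(v)\big)\big].
\end{equation}
This is alternating in $u$ and $v$, because by \eqref{cocycle}
\[
2\str\big(a_{ij}(u)\,a_{jk}(u)\big)=\str\big(a_{ik}(u)^2-a_{ij}(u)^2-a_{jk}(u)^2\big)
\]
is a coboundary. So \eqref{mu} equals its own antisymmetrization, which is $\alpha_\cF(u,v)$.
\end{proof}

\begin{corollary}\label{form}
There is a nowhere degenerate $2$-form $\alpha$ on $M$ whose value at each point $[F]$ is the pairing $\mu$ on $\Ext^1(F,F)$. If a family $\cF$ as above induces a morphism $S\to M$, then the pullback of $\alpha$ is $\alpha_\cF$.
\end{corollary}

\begin{proof}
The charts of $M$ and their overlaps are smooth by Proposition \ref{smooth}. By Proposition \ref{pointwise}, the forms $\alpha_\cF$ of two charts agree at every point of the overlap. So they glue to a form $\alpha$ with the stated values, which is nondegenerate by Lemma \ref{duality}. The last assertion can also be checked pointwise, where it is Proposition \ref{pointwise} again.
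\end{proof}

\subsection{Closedness of the form}

\begin{theorem}\label{closed}
For every family $\cF$ of perfect sheaves over a smooth affine scheme, $d\alpha_\cF=0$. In particular $\alpha$ is closed, and $M$ is a symplectic algebraic space.
\end{theorem}

\begin{proof}
On $U_i\cap U_j\cap U_k$, let $x$ and $y$ be the matrices of $a_{ij}$ and $a_{jk}=-a_{kj}$ in the frame $e_j$. By \eqref{MC} we have $x=g^{-1}dg$ and $y=-h^{-1}dh$ for invertible matrices $g$ and $h$, so
\[
dx=-x^2,\qquad dy=y^2 .
\]
The supertrace of a product of three block diagonal matrices of $1$-forms is invariant under cyclic permutations, since $1$-forms commute with $2$-forms. Therefore
\[
d\,\str(xy)=-\str(x^2y+xy^2)=\tfrac13\str\big(x^3+y^3-(x+y)^3\big).
\]
By \eqref{cocycle} this is \eqref{key}. It says that $d\,\str(a_{ij}a_{jk})$ is the \v Cech coboundary of the cochain $\frac13\str(a_{ij}^3)$. As $\int$ commutes with $d$, we get $d\alpha_\cF=0$.
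\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Lagrangian subspaces of $\PSpl(r;L,c_2)$}\label{lag}

A smooth irreducible locally closed subspace of $M$ is \emph{isotropic} if $\alpha$ restricts to zero on it. It is \emph{Lagrangian} if, in addition, its dimension is $\frac12\dim M$.

\subsection{Extension bundles and syzygy bundles}

We recall two constructions from \cite{FM1,FM2} and \cite[Section 4]{FM}. Each starts from a vector bundle $[F]\in M$ and a vector space $V$ of fixed dimension $m$, and produces a bundle $F'$ in another moduli space $M'$.

\begin{itemize}
\item[(a)] \emph{Extensions.} Here $m\ge1$, $H^0(F)=H^0(F^*)=0$ and $V^*\subset H^1(F^*)$. The inclusion defines an extension
\[
0\to V\otimes\cO_X\to F'\to F\to0,
\]
and $M'=\PSpl(r+m;L,c_2)$. Put $n=h^1(F^*)$.
\item[(b)] \emph{Syzygies.} Here $m\ge r+2$, $H^1(F)=0$, and $V\subset H^0(F)$ generates $F$. The bundle $F'$ is defined by
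\[
0\to F'\to V\otimes\cO_X\to F\to0,
\]
and $M'=\PSpl(m-r;-L,L^2-c_2)$. Put $n=h^0(F)$.
\end{itemize}

We take the following setting from those papers. In both cases the pairs $(F,V)$ form an algebraic space $Q$, and the exact sequences above exist in families \'etale locally on $Q$. The projection $\pi\colon Q\to M$ is smooth, with fibers open in the Grassmannian of $m$-planes in $\CC^n$. The morphism $\beta\colon Q\to M'$ given by $(F,V)\mapsto F'$ is a locally closed embedding. For a smooth irreducible locally closed subspace $\cL\subset M$ which meets $\pi(Q)$, put $\cL'=\beta(\pi^{-1}\cL)$.

\subsection{Comparison of the symplectic forms}

\begin{theorem}\label{lagrangian}
Let $\alpha'$ be the symplectic form of $M'$. Then $\beta^*\alpha'=\pi^*\alpha$ in case \textup{(a)}, and $\beta^*\alpha'=-\pi^*\alpha$ in case \textup{(b)}. In both cases:
\begin{enumerate}
\item $\dim\cL'=\frac12\dim M'$ if and only if $\dim\cL=\frac12\dim M$;
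\item $\cL'$ is isotropic if and only if $\cL$ is, and likewise for Lagrangian.
\end{enumerate}
\end{theorem}

\begin{proof}
Below, upper signs refer to (a) and lower signs to (b). Definition \ref{def} shows that $\alpha_\cF=\sum_k(-1)^k\alpha_{E^k}$ for every resolution $E$ of $\cF$, and that the form of a trivial bundle is zero. In families, the sequences in (a) and (b) are resolutions of $\cF$ by $\cF'$ and a trivial bundle. Hence $\alpha_\cF=\pm\alpha_{\cF'}$, that is, $\beta^*\alpha'=\pm\pi^*\alpha$. The morphism $\pi^{-1}\cL\to\cL$ is smooth and dominant, so $\cL'$ is isotropic exactly when $\cL$ is.

It remains to prove (1). We claim that $n=\mp\chi(F)$. In case (a) this follows from Serre duality. In case (b) we need $H^2(F)=\Hom(F,\cO_X)^*$ to vanish. A nonzero map $F\to\cO_X$ would send some global section to $1$, and so would split. Since $F$ is simple, this would give $F\cong\cO_X$, which is impossible as $h^0(F)\ge m\ge3$.

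Now $[F']=m[\cO_X]\pm[F]$ in the Grothendieck group, and $\chi(F^*)=\chi(F)$, so
\[
\chi(F',F')=\chi(F,F)\pm2m\chi(F)+2m^2=\chi(F,F)-2m(n-m).
\]
By Lemma \ref{duality}, $\dim M'=\dim M+2m(n-m)$. On the other hand $\dim\cL'=\dim\cL+m(n-m)$, and (1) follows.
\end{proof}

\end{document}
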